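\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\begin{document}

\title{Chaos criterion for quantum field systems beyond the Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-point chaos criterion is verified exactly for strongly coupled kicked fields on the infinite lattice $\Z^d$, $d\ge2$, including coupled standard maps. The Green function decays exponentially for all times, uniformly in small $\hbar$. It differs from the classical correlation function by $O(\hbar^a e^{-\gamma|t|/2})$ at every time $t$. The system is closed, and no noise or disorder is used.
\end{abstract}

Classical chaos shows itself in two ways. Nearby trajectories separate exponentially, and correlations are forgotten. The first property is measured by Lyapunov exponents, and the second is mixing \cite{Krylov}.

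Quantum mechanics reproduces this picture for a limited time. General correspondence theorems stop at the Ehrenfest time, of order $\log(1/\hbar)$ \cite{BZ,BR}. In a bounded system with finitely many degrees of freedom the spectrum is discrete, so correlations eventually recur. Much longer correspondence has been proved for systems coupled to an external noisy environment \cite{HRR,GZ}. Uniform convergence in time is also known for the mean-field Hartree equation near stable equilibria \cite{Smith}.

An infinite system may be mixing at fixed $\hbar$ \cite{JP,Prosen}. The closest exact results concern dual-unitary circuits \cite{BKP} and the related kicked chains and lattices \cite{Gutkin,Fouxon,Osipov}. They require specially tuned couplings. Perturbations of dual-unitary circuits were treated rigorously in \cite{KBP} in a dilute limit with random fields. Even for solvable chains, the decay rate may vanish in the classical limit \cite{Gutkin}. Other diagnostics of quantum chaos use out-of-time-order correlators \cite{MSS} or the singular values of matrices of two-point functions \cite{GHST}.

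Kuvshinov and Kuzmin \cite{KK} proposed to call a quantum field system chaotic when its connected two-point Green function decays exponentially with the distance between its arguments, and regular when it oscillates or stays constant. They modelled this test on the classical correlation function. They compared it with Toda's instability criterion in the Gaussian approximation of quantum mechanics, assuming that the Hessian of the potential is constant along the trajectory.

Here we establish the agreement of the quantum and classical tests for a class of nonlinear field systems. The Green function is exact, the volume is infinite, the Hessian varies along the motion, and the time is unrestricted. We know of no earlier proof of such an all-time correspondence, for all smooth local observables, in a closed chaotic system without tuned couplings.

Let the field $\varphi_t(x)$, with $x\in\Z^d$ and $t\in\Z$, take values in $\mathbb{R}/\Z$. Write $e_1,\dots,e_d$ for the unit lattice vectors and $\ee(s)=e^{2\pi is}$. The Hamiltonian is $\frac12\sum_xp(x)^2+W(\varphi)\sum_n\delta(t-n)$, where
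\begin{equation}
W(\varphi)=\sum_xV(\varphi(x))+K\sum_x\sum_{i=1}^dw\big(\varphi(x+e_i)-\varphi(x)\big).
\end{equation}
With $S(\varphi)=\sum_x\varphi(x)^2-W(\varphi)$, the field equation is
\begin{equation}\label{eom}
\varphi_{t+1}(x)+\varphi_{t-1}(x)=\frac{\partial S}{\partial\varphi(x)}(\varphi_t)\pmod 1 .
\end{equation}
The choice $w(\theta)=-\cos(2\pi\theta)/4\pi^2$ gives the lattice of coupled standard maps \cite{Kaneko}. The evolution $\mathcal T$ of the data $z=(\varphi_{-1},\varphi_0)$ preserves the product Lebesgue measure $dz$. For functions $f,g$ of finitely many sites, the classical correlation function is
\[
G_{\rm cl}(f,g;t)=\int f(\mathcal T^tz)g(z)\,dz-\int f\,dz\int g\,dz .
\]

We quantize on the torus \cite{HB}, with $\hbar=1/2\pi N$. Each site has basis states $|\theta\rangle$, $\theta\in N^{-1}\Z/\Z$, and operators
\[
Z|\theta\rangle=\ee(\theta)|\theta\rangle,\qquad Y|\theta\rangle=|\theta+1/N\rangle .
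\]
They represent $\ee(\varphi_0)$ and $\ee(\varphi_{-1})$. One period of the evolution is $U=FD$. Here $D$ is multiplication by $\ee(NS(\varphi))$, and $F$ is the product of the one-site Fourier transforms with kernel $N^{-1/2}\ee(-N\theta\theta')$. Up to end-point phases, the kernel of $U^t$ is the path sum with action $\sum_s[\frac12|\varphi_{s+1}-\varphi_s|^2-W(\varphi_s)]$. On a local operator $A$, the evolution $\alpha(A)=U^\dagger AU$ involves finitely many factors, so it is well defined on the infinite lattice.

The counterpart of $dz$ is the normalized trace $\tau$. Put $\|A\|_2^2=\tau(A^\dagger A)$. The connected Green function is
\begin{equation}\label{green}
G_N(A,B;t)=\tau\big(\alpha^t(A)B\big)-\tau(A)\tau(B).
\end{equation}
It is time-ordered, because the trace is cyclic. A smooth local function $f=\sum f_{mn}\ee(m\cdot\varphi_{-1}+n\cdot\varphi_0)$ is quantized as $\hat f=\sum f_{mn}Y^mZ^n$.

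\medskip
\noindent\textbf{Theorem.} \emph{Let $d\ge2$, let $V$ be any periodic $C^2$ function, and let $w$ be real analytic with least period $1$. There are $K_0,p,c>0$, depending only on $w$, such that the following holds for $K\ge K_0$ and $N\ge K^p$, with $\gamma=c\log K$.}

a) \emph{If $A$ and $B$ are supported in two cubes of side $2R+1$, placed anywhere, then for all $t\in\Z$}
\begin{equation}\label{decay}
|G_N(A,B;t)|\le e^{6000\gamma(R+1)}\,e^{-\gamma|t|}\,\|A\|_2\|B\|_2 .
\end{equation}

b) \emph{There is $a>0$, independent of $N$, such that for all smooth local $f,g$ and all $t\in\Z$}
\begin{equation}\label{corr}
|G_N(\hat f,\hat g;t)-G_{\rm cl}(f,g;t)|\le C\,\hbar^{a}e^{-\gamma|t|/2}.
\end{equation}
\emph{The constant $C$ does not depend on $N$, on $t$, or on the positions of $f$ and $g$. If $|V''|\le K$, then $a$ can be chosen to depend only on $w$ and $d$.}

c) \emph{The classical field is chaotic in both senses: $|G_{\rm cl}(f,g;t)|\le Ce^{-\gamma|t|}$, and for almost every $z$}
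\begin{equation}\label{lyap}
\lim_{t\to\infty}\frac1t\log\left|\frac{\partial\varphi_t(te_1)}{\partial\varphi_0(0)}\right|=\log K+\int_0^1\log|w''|\,d\theta>0 .
\end{equation}

The Green function vanishes when the lattice distance between the supports exceeds $|t|$. Hence (\ref{decay}) gives exponential decay in the space-time distance, as the criterion requires. Parts a) and b) are the main result, and c) follows from them and the ergodic theorem.

The proof follows the front of an evolving operator, as in the theory of operator spreading \cite{NVH}. The front can advance freely. To contribute to (\ref{green}) it must stall or turn back, and in $d\ge2$ it must do so at a number of places proportional to the elapsed time. Each place costs a small factor. We control the sum over these places by a form of Peierls' contour argument \cite{Peierls}.

We begin with the small factor. The operator $D$ is a product of one-site phases and of bond phases $u(\varphi(x+e_i)-\varphi(x))$, where $u(\theta)=\ee(-NKw(\theta))$. Define
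\begin{equation}\label{amb}
\varepsilon(u)=\max_{k\not\equiv0\ ({\rm mod}\ N)}\ \max_{\nu\in\Z}
\Big|\frac1N\sum_{\theta}u(\theta+k/N)\,\overline{u(\theta)}\,\ee(\nu\theta)\Big| .
\end{equation}
In signal theory this is the largest value of the ambiguity function of $u$ at nonzero delay.

\medskip
\noindent\textbf{Lemma 1.} \emph{There are $q$ and $C$, depending only on $w$, such that $\varepsilon(u)\le CK^{-1/(6q)}$ whenever $K\ge1$ and $N\ge K^{6q}$.}

\emph{Proof.} For $|h|\le\frac12$ let $\psi_h(\theta)=\int_0^1w'(\theta+sh)\,ds$. This function has mean zero. It is not identically zero, since $w$ has least period $1$. By analyticity, at each point $(h,\theta)$ some derivative of $\psi_h'$ of positive order is nonzero. By compactness there are $q$ and $c_1>0$ such that the circle splits into a bounded number of intervals, on each of which one derivative of $\psi_h'$, of order between $1$ and $q$, has modulus at least $c_1$.

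We use the classical sublevel estimate \cite{CCW}: if $|f^{(m)}|\ge c_1$ on an interval, then the subset where $|f|\le\eta$ has measure at most $C_m(\eta/c_1)^{1/m}$. It gives, uniformly in $h$ and $y$,
\begin{equation}\label{sub}
{\rm meas}\{\theta:|\psi_h'(\theta)-y|\le\eta\}\le C\eta^{1/q}.
\end{equation}

Take $1\le|k|\le N/2$ and put $\lambda=K|k|$, so that $K\le\lambda\le KN$. The summand in (\ref{amb}) is $\ee(\Phi(\theta))$, where $\Phi=\lambda\psi+\nu\theta$ and $\psi=\pm\psi_{k/N}$. Let $P=\lceil N\lambda^{-2/3}\rceil$. The sum is unchanged if each term is replaced by its average over the points $\theta+i/N$, $0\le i<P$. By Taylor's formula and the sum of a geometric series, this average has modulus at most
\[
\frac{1}{2P\,{\rm dist}(\Phi'(\theta)/N,\Z)}+C\lambda^{-1/3}.
\]
This is $O(\lambda^{-1/6})$ unless ${\rm dist}(\Phi'(\theta),N\Z)<\lambda^{5/6}$.

At an exceptional $\theta$, the value $\psi'(\theta)$ lies within $\lambda^{-1/6}$ of a fixed progression with spacing $N/\lambda$. At most $C(1+\lambda/N)$ terms of the progression can occur. Since $1/N\le\lambda^{-1/2}$, the same closeness holds on all of $[\theta,\theta+1/N]$, up to a constant factor. By (\ref{sub}), the fraction of exceptional points is at most
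\[
C(1+\lambda/N)\lambda^{-1/(6q)}\le CK^{-1/(6q)}\big(1+KN^{-1/(6q)}\big)\le2CK^{-1/(6q)} .\qquad\square
\]

From now on, until part a) is proved, the one-site phases and the unimodular function $u$ are arbitrary. We assume only that $\varepsilon(u)\le\varepsilon<1$.

Next we write the Green function as a sum over histories. The monomials $Y^mZ^n$, with finitely supported $m,n:\Z^d\to\Z_N$, form an orthonormal basis for the inner product $\tau(A^\dagger B)$. The map $\alpha$ is unitary for this product. Since $F^\dagger YF=Z$ and $F^\dagger ZF=Y^{-1}$, for any local function $f$ we have
\begin{equation}\label{step}
\alpha\big(Z^nf(Y)\big)=Y^{-n}(M_nf)(Z),\qquad
M_n(\varphi)=\ee\big(NS(\varphi)-NS(\varphi-n/N)\big).
\end{equation}
Here $f(Y)$ and $f(Z)$ are obtained by substituting $Y_x$ or $Z_x$ for $\ee(\varphi(x))$.

Label the monomials after $t$ steps as $Y^{-\kappa_{t-1}}Z^{\kappa_t}$. By (\ref{step}), step $t$ takes the pair $(\kappa_{t-1},\kappa_t)$ to pairs $(\kappa_t,\kappa_{t+1})$. For fixed $\kappa_t$ it is multiplication by the unimodular function $M_{\kappa_t}$. The Fourier indices of the input and output functions are $-\kappa_{t-1}$ and $\kappa_{t+1}$.

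Fix $T\ge1$. We may assume that $\tau(A)=0$ and that $A$ is supported in $[-R,R]^d$. Inserting the basis after each step expresses $G_N(A,B;T)$ as a finite sum over \emph{histories} $(\kappa_{-1},\dots,\kappa_T)$. Call a history \emph{admissible} if its term is nonzero. Put $\kappa_t=0$ for all other $t$. A site $x$ is \emph{active} at time $t$ if $\kappa_t(x)\ne0$.

If $n$ vanishes at $x$ and at its neighbours, then $M_n$ does not depend on $\varphi(x)$. So for admissible histories and $0\le t<T$,
\begin{equation}\label{loc}
\kappa_t=0\text{ at $x$ and its neighbours}\quad\Longrightarrow\quad\kappa_{t+1}(x)=-\kappa_{t-1}(x).
\end{equation}
In particular, sites active at time $t\ge0$ have $x_1\le R+t$.

We describe the front by the heights
\begin{align*}
r(\ell,t)&=\max\{x_1:\ x\text{ is active at time }t,\ x_2=\ell\},\\
h(j,t)&=\max\{r(2j,t),r(2j+1,t)\},\\
\rho(j,t)&=\max\{h(j,t),h(j,t+1)\},
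\end{align*}
with $\max\emptyset=-\infty$. The pair $(j,t)$ is a \emph{cell}, in column $j$ and row $t$. It is \emph{rising} if $h(j,t+1)>h(j,t)$, and \emph{falling} if $h(j,t+1)<h(j,t)$.

If $r(\ell,t)$ is finite, let $x=x(\ell,t)$ be the lexicographically first active site that attains it. The three sites $y=x+e_1$ and $y=x\pm e_2$ are its \emph{probes}. A probe is a \emph{defect} if $y$ is inactive at all of the times $t-1,t,t+1$, and at least one of the following holds:

(D1) $x$ is the only neighbour of $y$ that is active at time $t$;

(D2) $x$ is inactive at time $t-1$;

(D3) $x$ is inactive at time $t+1$.

\noindent A cell $(j,t)$ is \emph{defective} if one of its at most six probes, with $\ell=2j$ or $2j+1$, is a defect.

The \emph{record} of a cell consists of seven bits for each probe: whether it exists, whether $y$ is active at each of the three times, and whether each of (D1)--(D3) holds. The record also tells whether the cell is rising or falling, whether $\rho(j,t)$ is finite, and how $\rho(j-1,t)$, $\rho(j,t)$, $\rho(j+1,t)$ are ordered. There are at most $2^{50}$ records. Each item of a record is a function of one pair, either $(\kappa_{t-1},\kappa_t)$ or $(\kappa_t,\kappa_{t+1})$.

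Prescribing the records of some cells therefore restricts each pair $(\kappa_{t-1},\kappa_t)$, $0\le t\le T$, separately. Let $\Pi_t$ be the orthogonal projection onto the allowed monomials. The sum over all histories with the prescribed records is
\begin{equation}\label{cyl}
\tau\big(B\cdot\Pi_T\,\alpha\,\Pi_{T-1}\cdots\alpha\,\Pi_0A\big).
\end{equation}

\noindent\textbf{Lemma 2.} \emph{If the prescribed records show $n_t$ defective cells in row $t$, where $0\le t<T$, then $\|\Pi_{t+1}\alpha\Pi_t\|\le\varepsilon^{n_t/3}$.}

\emph{Proof.} Different values of $\kappa_t$ have orthogonal input spaces and orthogonal output spaces. So we may fix $\kappa_t$, which also fixes the positions of the probes.

Keep at least $n_t/3$ defective cells whose columns are congruent modulo $3$. In each, choose one defect $(x,y)$ and one of the conditions (D1)--(D3) that it satisfies. The corresponding values of $\ell$ differ by at least $5$. Hence the sets formed by each $y$ and its neighbours are disjoint.

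The input function does not depend on any chosen $\varphi(y)$. The output is projected onto functions with the same property. Thus $M_{\kappa_t}$ may be replaced by its average over these variables. As $y$ is inactive, $\varphi(y)$ enters $M_{\kappa_t}$ only through the bonds to its active neighbours $x'$. The average is therefore $M'\prod_ym_y$, where $|M'|=1$ and
\[
m_y=\frac1N\sum_{\varphi(y)}\ \prod_{x'}v_{x'y}\big(\varphi(y)-\varphi(x')\big).
\]
Each $v_{x'y}(\theta)$ has the form $u(\pm\theta)\overline{u(\pm\theta+k/N)}$ with $k\not\equiv0$. It is unimodular, and by (\ref{amb}) all its Fourier coefficients have modulus at most $\varepsilon$.

In case (D1) there is one factor, so $|m_y|\le\varepsilon$. In every case $m_y$, as a function of $\varphi(x)$, is the convolution of $v_{xy}$ with a unimodular function, up to a reflection. By Parseval's identity, the mean of $|m_y|^2$ over $\varphi(x)$ is at most $\varepsilon^2$, whatever the other variables are.

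Let $E_2$ and $E_3$ be the averages over the variables $\varphi(x)$ of the defects of types (D2) and (D3). The input lies in the range of $E_2$, and the output is projected into the range of $E_3$. So it suffices to bound
\[
\Big(E_3\prod_{\rm D3}m_y\Big)\Big(M'\prod_{\rm D1}m_y\Big)\Big(\prod_{\rm D2}m_y\;E_2\Big).
\]
The squared norm of the last factor is $\sup E_2\prod_{\rm D2}|m_y|^2$. This average factorizes, because different $m_y$ depend on disjoint sets of variables. So the last factor contributes $\varepsilon$ for each defect of type (D2). The first factor is the adjoint of one of the same kind, and the middle factor is bounded pointwise. Altogether each chosen defect contributes $\varepsilon$. \hfill$\square$

\medskip
We now show that defects cannot be avoided. The next two lemmas are purely geometric.

\medskip
\noindent\textbf{Lemma 3.} (i) \emph{Let $h(j,t)$ be finite, with $h(j,t-1)\le h(j,t)$ and $h(j,t+1)\le h(j,t)$. If one of these inequalities is strict, or if both $h(j\pm1,t)\le h(j,t)$, then $(j,t)$ is defective.}

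(ii) \emph{If none of $(j,t-1)$, $(j,t)$, $(j,t+1)$ is defective, then for $j'=j\pm1$}
\[
h(j,t)\le2+\max_{|s-t|\le2}h(j',s).
\]

\emph{Proof.} (i) Take $x=x(\ell,t)$ attaining $h(j,t)$, and $y=x+e_1$. Then $y$ is inactive at the times $t-1,t,t+1$. A strict inequality gives (D2) or (D3). Every neighbour of $y$ other than $x$ has first coordinate greater than $h(j,t)$, so the other hypothesis gives (D1).

(ii) By symmetry take $j'=j+1$. If $\ell\in\{2j,2j+1\}$ and $(j,s)$ is not defective, then
\begin{equation}\label{pull}
r(\ell,s)-1\le\max\{r(\ell+1,s-1),\,r(\ell+1,s),\,r(\ell+1,s+1),\,r(\ell+2,s)\}.
\end{equation}
Indeed, otherwise $y=x(\ell,s)+e_2$ is a defect of type (D1). Apply (\ref{pull}) with $s=t$ and with the $\ell$ that attains $h(j,t)$. Either a height in column $j+1$ is at least $h(j,t)-1$, or $r(2j+1,s)\ge h(j,t)-1$ for some $|s-t|\le1$. In the second case apply (\ref{pull}) once more, with $\ell=2j+1$. \hfill$\square$

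\medskip
Draw the cells as unit squares, with time vertical. The edges that separate rising cells from other cells form a finite graph. Its connected components are the \emph{rising contours}. \emph{Falling contours} are defined in the same way. Orient each edge of a contour so that the rising (respectively, falling) cell is on its left. Every vertex then has as many incoming as outgoing edges. So a contour has equally many leftward and rightward edges, and it has an even number of vertical edges in every row.

\medskip
\noindent\textbf{Lemma 4.} \emph{In every contour, at least $1/60$ of the edges border a defective cell.}

\emph{Proof.} Let a rising contour have $H$ horizontal edges, $H'$ vertical edges, and $b$ edges that border a defective cell. Half of the horizontal edges have a rising cell below and a non-rising cell above. The upper cell is defective by Lemma 3(i). So $H\le2b$.

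Consider eleven consecutive vertical edges on one line, with the same orientation, in rows $t,\dots,t+10$. They lie between columns $j$ and $j'$, where on the interval $[t,t+11]$ the height $h(j,\cdot)$ is strictly increasing and $h(j',\cdot)$ is non-increasing. If no adjacent cell were defective, Lemma 3(ii) at $(j,t+9)$ and at $(j',t+2)$ would give
\[
h(j,t+9)\le h(j',t+2)+2\le h(j,t+4)+4 .
\]
This is impossible, since $h(j,t+4)$ is finite and five strict increases follow it.

Split the vertical edges into maximal straight runs of constant orientation. Both ends of a run touch a horizontal edge, and a horizontal edge touches at most four such ends. So there are at most $2H$ runs, and $b\ge H'/11-2H$. Hence $H'\le55b$ and $H+H'\le57b$.

For a falling contour, half of the horizontal edges have a falling cell above and a non-falling cell below. The upper cell is again defective by Lemma 3(i). The vertical edges are treated by reversing time. \hfill$\square$

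\medskip
Amplitudes are complex, so a union bound over contours is not available. Instead we divide the histories into disjoint classes of the form (\ref{cyl}), using a search that reads few records for each defect it finds.

\medskip
\noindent\textbf{Lemma 5.} \emph{There is a deterministic procedure that reads records one at a time, choosing each cell from the previous answers, with the following property. On every admissible history it stops after $Q$ readings, having seen $n$ distinct defective cells, where}
\begin{equation}\label{count}
T\le10^3n,\qquad Q\le10^4n+4R+1 .
\end{equation}

\emph{Proof.} The first stage follows the front through time. Read the cells $(j,-1)$ with $|j|\le R$. Let $j_{-1}$ be the first column in which $\rho$ is finite. It exists because $\tau(A)=0$.

For $t=0,\dots,T-1$, start in row $t$ at column $j_{t-1}$, and read each cell visited. As long as a neighbouring column has strictly larger $\rho(\cdot,t)$, move to the neighbour with the largest value, going right in case of a tie. Call the final column $j_t$, and read $(j_t,t-1)$ as well. Write $\rho_t=\rho(j_t,t)$.

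By (\ref{loc}), a site active at time $t-1$ is itself active at time $t$ or $t+1$, or has a neighbour active at time $t$. So after at most one move the value of $\rho$ is at least $\rho_{t-1}-1$. Each further move raises it by at least $1$. The number of moves in row $t$ is thus at most $2+\rho_t-\rho_{t-1}$. Since $\rho_{-1}\ge-R$ and $\rho_{T-1}\le R+T$, there are at most $3T+2R$ moves in all. The first stage takes at most $5T+4R+1$ readings.

Call $(j_t,t-1)$ or $(j_t,t)$ a \emph{seed} if it is rising or falling. If neither is a seed, then
\[
h(j_t,t-1)=h(j_t,t)=h(j_t,t+1)=\rho_t\ge h(j_t\pm1,t),
\]
and $(j_t,t)$ is defective by Lemma 3(i).

In the second stage, go through the seeds in order. Skip a seed if a contour already revealed has a vertical edge in its row. Otherwise read the cells to the right of the seed, one after another. On meeting an edge of a new contour of the seed's type, reveal the whole contour by reading the four cells around each of its vertices. Stop as soon as the contour just revealed has an odd number of edges in this row to the right of the seed.

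Such a contour exists, because the total number of edges of this type to the right of the seed is odd. By parity it also has an edge in this row to the left of the seed. Being connected, it has at least as many edges as the number of cells passed along the row. It was not revealed for an earlier seed, by the skipping rule. So if $L$ is the total length of the revealed contours, the second stage takes at most $L+4L$ readings.

A cell has four edges, and an edge lies in at most two contours. Lemma 4 therefore gives $n\ge L/480$. For each $t=0,\dots,T-1$, either $(j_t,t)$ is defective, or a revealed contour has a vertical edge in row $t-1$ or row $t$. Thus $T\le n+2L\le961n$. Finally, $Q\le5T+5L+4R+1$, which gives (\ref{count}). \hfill$\square$

\medskip
We can now sum over histories. The possible runs of the procedure form a tree, in which each node has at most $2^{50}$ children. Hence
\[
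\sum_{\rm leaves}2^{-50Q}\le1 .
\]
A leaf prescribes the records that were read. Every admissible history agrees with exactly one leaf. So $G_N(A,B;T)$ is the sum of the expressions (\ref{cyl}) over the leaves.

Defective cells lie in rows $-1,\dots,T$. The labels $\kappa_{-1}$ and $\kappa_T$ are supported in the cubes of $A$ and $B$, so at most $2R+2$ defective cells lie in rows $-1$ and $T$. Since $\Pi_t^2=\Pi_t$, Lemma 2 bounds the contribution of a leaf by $\varepsilon^{(n-2R-2)/3}\|A\|_2\|B\|_2$. Therefore
\[
|G_N(A,B;T)|\le\|A\|_2\|B\|_2\,\max_{\rm leaves}\,2^{50Q}\varepsilon^{(n-2R-2)/3}.
\]
Let $\varepsilon\le\varepsilon_0=2^{-3\cdot10^6}$. By (\ref{count}), $2^{50Q}\le\varepsilon^{-n/6-(R+1)/3}$ and $n\ge T/1000$. We obtain
\begin{equation}\label{main}
|G_N(A,B;T)|\le\varepsilon^{\,T/6000-R-1}\,\|A\|_2\|B\|_2 .
\end{equation}
This holds for all $N$, all $d\ge2$ and all one-site phases, under the sole condition $\varepsilon(u)\le\varepsilon\le\varepsilon_0$.

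By Lemma 1 we may take $\varepsilon=K^{-1/(12q)}$ once $K\ge K_0$ and $N\ge K^{6q}$. This proves a) for $t\ge1$, with $p=6q$ and $c=1/(72000\,q)$. The case $t=0$ is the Cauchy--Schwarz inequality. Negative times follow from $G_N(A,B;-t)=G_N(B,A;t)$.

To compare with the classical field we need a finite-time estimate that does not deteriorate with the volume of the light cone. We use coherent states, in the spirit of \cite{Hepp,GP}. On one site let $\chi$ be the unit vector with components proportional to $\max(0,\sqrt N-|j|)$ at $\theta=j/N$, $-N/2<j\le N/2$. Then $\|(Z-1)\chi\|$ and $\|(Y-1)\chi\|$ are $O(N^{-1/2})$. To the data $z$ assign the product state $\langle\cdot\rangle_z$ with one-site vectors
\[
Y^{\lfloor N\varphi_0(x)\rfloor}Z^{-\lfloor N\varphi_{-1}(x)\rfloor}\chi .
\]
Averaging over all the operators $Y^mZ^n$ gives $\int\langle A\rangle_z\,dz=\tau(A)$.

Put $\|A\|_z=\langle A^\dagger A\rangle_z^{1/2}$. For unitaries $U_i$ and unimodular numbers $u_i$, telescoping gives
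\begin{equation}\label{tel}
\Big\|\prod_iU_i-\prod_iu_i\Big\|_z\le\sum_i\|U_i-u_i\|_z ,
\end{equation}
and also $\|U_i^{-1}-u_i^{-1}\|_z=\|U_i-u_i\|_z$. Let $Z_t(x)=\alpha^t(Z_x)$, so that $Z_{-1}(x)=Y_x$, and let
\[
\delta_t=\sup_{z,x}\|Z_t(x)-\ee(\varphi_t(x))\|_z .
\]
By construction, $\delta_{-1}$ and $\delta_0$ are $O(N^{-1/2})$.

By (\ref{step}), $Z_{t+1}(x)=Z_{t-1}(x)^{-1}M_{n}(Z_t)$, where $n$ is the indicator of the site $x$. Put $\Lambda=C(1+K+\|V''\|_\infty)$, with $C$ large and depending only on $d$ and $w$. The function $M_n$ differs from $\ee(\partial S/\partial\varphi(x))$ by at most $\Lambda/N$. The latter is a function of $2d+1$ variables $\ee(\varphi(y))$, and its Lipschitz constants in them have sum at most $\Lambda$. The operators $Z_t(y)$ commute at fixed $t$. The spectral theorem, (\ref{tel}) and (\ref{eom}) therefore give
\[
\delta_{t+1}\le\delta_{t-1}+\Lambda\delta_t+\Lambda/N .
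\]
Thus $\delta_t\le C(\Lambda+2)^tN^{-1/2}$.

Apply (\ref{tel}) to each monomial of $\hat f$. Since the Fourier coefficients of $f$ decay rapidly,
\[
\|\alpha^t(\hat f)-f(\mathcal T^tz)\|_z\le C(\Lambda+2)^tN^{-1/2},
\]
and similarly for $g$ at time $0$. For any operators $A,B$ and numbers $a',b'$,
\[
|\langle AB\rangle_z-a'b'|\le\|A\|\,\|B-b'\|_z+|b'|\,\|A-a'\|_z .
\]
The operator norms of $\hat f$ and $\hat g$ are bounded independently of $N$. Integrating over $z$, we get for $t\ge0$
\begin{equation}\label{egorov}
|G_N(\hat f,\hat g;t)-G_{\rm cl}(f,g;t)|\le C(\Lambda+2)^tN^{-1/2}.
\end{equation}

Letting $N\to\infty$ at fixed $t$ in (\ref{decay}) now gives $|G_{\rm cl}|\le Ce^{-\gamma|t|}$. So the left side of (\ref{egorov}) is also at most $Ce^{-\gamma t}$. Take the geometric mean of this bound and (\ref{egorov}), giving (\ref{egorov}) the weight $2a$, where
\[
a=\frac{\gamma}{4\big(\gamma+\log(\Lambda+2)\big)} .
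\]
The result is (\ref{corr}) for $t\ge0$. Negative times follow by exchanging $f$ and $g$. If $|V''|\le K$, then $a$ is bounded below independently of $K$ and $V$. This proves b).

It remains to prove (\ref{lyap}). Only one lattice path joins $0$ to $te_1$ in $t$ steps, so (\ref{eom}) gives
\[
\frac{\partial\varphi_t(te_1)}{\partial\varphi_0(0)}=\prod_{s=0}^{t-1}Kw''\big(\varphi_s((s+1)e_1)-\varphi_s(se_1)\big).
\]
The logarithm of the modulus is a Birkhoff sum for $\mathcal T$ composed with the shift by $e_1$. That transformation is mixing, because the bound on $G_{\rm cl}$ is uniform in the positions of $f$ and $g$. The function $\log|w''|$ is integrable, because $w''$ is analytic and not identically zero. The ergodic theorem gives the limit in (\ref{lyap}), which is positive after increasing $K_0$. For coupled standard maps it equals $\log(K/2)$. The Theorem is proved.

\medskip
Two comparisons show what the result depends on.

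a) For $K=0$, or on any finite lattice, $G_N$ is a finite sum of oscillating exponentials. The criterion then reports regular behaviour. The decay (\ref{decay}) needs both the interaction and the infinite volume.

b) The systems covered need not be uniformly hyperbolic. For $V=0$, choose $s$ with $0<Kw''(s)<1/d$. Then $\varphi_t(x)=s(x_1+\dots+x_d)$ is a stationary solution. Its Hessian has spectrum in $[0,4)$, so no mode grows exponentially. Such solutions exist for every $K>0$, and they do not affect the decay.

\medskip
We have shown that the exact Green function of a strongly coupled kicked field satisfies the chaos criterion of \cite{KK}, at a rate independent of $\hbar$. It follows the classical correlation function for all times, and the classical field is mixing and locally unstable. The result concerns the trace state of a periodically driven lattice field in $d\ge2$. The threshold $K_0$ given by the proof is very large, and we have not tried to optimize it or the exponents. We do not claim that the criterion is equivalent to classical chaos in every field theory. One space dimension, weak coupling, and fields with conserved energy are not covered.

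\begin{thebibliography}{99}
\bibitem{Krylov} N.S. Krylov, \emph{Works on the Foundations of Statistical Physics}, Princeton University Press, 1979.
\bibitem{BZ} G.P. Berman, G.M. Zaslavsky, Physica A 91 (1978) 450.
\bibitem{BR} A. Bouzouina, D. Robert, Duke Math. J. 111 (2002) 223.
\bibitem{HRR} F. Hern\'andez, D. Ranard, C.J. Riedel, Classical correspondence beyond the Ehrenfest time for open quantum systems with general Lindbladians, Commun. Math. Phys. 406, article 4.
\bibitem{GZ} J. Galkowski, M. Zworski, arXiv:2403.09345.
\bibitem{Smith} M. Smith, arXiv:2607.22490.
\bibitem{JP} G. Jona-Lasinio, C. Presilla, Phys. Rev. Lett. 77 (1996) 4322.
\bibitem{Prosen} T. Prosen, J. Phys. A 35 (2002) L737.
\bibitem{BKP} B. Bertini, P. Kos, T. Prosen, Phys. Rev. Lett. 123 (2019) 210601.
\bibitem{Gutkin} B. Gutkin, P. Braun, M. Akila, D. Waltner, T. Guhr, arXiv:2001.01298 and arXiv:2004.08386.
\bibitem{Fouxon} I. Fouxon, B. Gutkin, J. Phys. A 55 (2022) 504004.
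\bibitem{Osipov} V.Al. Osipov, N. Krieger, T. Guhr, B. Gutkin, arXiv:2312.03445.
\bibitem{KBP} P. Kos, B. Bertini, T. Prosen, Phys. Rev. X 11 (2021) 011022.
\bibitem{MSS} J. Maldacena, S.H. Shenker, D. Stanford, JHEP 08 (2016) 106.
\bibitem{GHST} H. Gharibyan, M. Hanada, B. Swingle, M. Tezuka, arXiv:1902.11086.
\bibitem{KK} V.I. Kuvshinov, A.V. Kuzmin, arXiv:nlin/0111003 and arXiv:hep-th/0205263.
\bibitem{Kaneko} K. Kaneko, T. Konishi, Phys. Rev. A 40 (1989) 6130.
\bibitem{HB} J.H. Hannay, M.V. Berry, Physica D 1 (1980) 267.
\bibitem{NVH} A. Nahum, S. Vijay, J. Haah, Phys. Rev. X 8 (2018) 021014.
\bibitem{Peierls} R. Peierls, Proc. Cambridge Philos. Soc. 32 (1936) 477.
\bibitem{CCW} A. Carbery, M. Christ, J. Wright, J. Amer. Math. Soc. 12 (1999) 981.
\bibitem{Hepp} K. Hepp, Commun. Math. Phys. 35 (1974) 265.
\bibitem{GP} F. Golse, T. Paul, Arch. Ration. Mech. Anal. 223 (2017) 57.
\end{thebibliography}

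\end{document}
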